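\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\title{\vspace{-1cm} The bipartite saturation number of $K_{s,t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLAIM}[THM]{Claim}
\newtheorem{CONJ}[THM]{Conjecture}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\subs}{\subseteq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\maketitle

\begin{abstract}
A bipartite graph is $K_{s,t}$-saturated if it is $K_{s,t}$-free but ceases to be so when any further edge is placed between its two classes. Here a copy of $K_{s,t}$ may lie in either orientation. Moshkovitz and Shapira conjectured that for large $n$ such a graph with $n$ vertices in each class has at least $(s+t-2)n-\floor{(s+t-2)^2/4}$ edges. Gan, Kor\'andi and Sudakov proved this up to an additive constant, and Chakraborti, Chen and Hasabnis reduced the constant and settled the case $t=s+1$. We prove the conjecture in full by a short linear algebra argument. More generally, we find the minimum number of edges in an $m$-by-$n$ $K_{s,t}$-saturated bipartite graph for all $s\le t\le m\le n$, and for $s<t$ we describe all the extremal graphs.
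\end{abstract}

\section{Introduction} \label{sec:introduction}

A spanning subgraph $G$ of a host graph $\Gamma$ is called $H$-saturated if it has no subgraph isomorphic to $H$, while $G+e$ has one for every edge $e$ of $\Gamma$ outside $G$. We write $sat(\Gamma,H)$ for the least number of edges in such a subgraph. Erd\H{o}s, Hajnal and Moon \cite{EHM} computed this number when $\Gamma$ and $H$ are cliques, and raised the corresponding question for complete bipartite graphs.

The bipartite question comes in two forms. In the ordered form, we only look at the copies of $K_{s,t}$ whose $s$-vertex class lies in the first class of the host, and we denote such a copy by $K_{(s,t)}$. Wessel \cite{W} and Bollob\'as \cite{B} showed that the ordered saturation number in $K_{m,n}$ is $mn-(m-s+1)(n-t+1)$, and Alon \cite{A} extended their theorem to hypergraphs. The unordered form, in which both orientations count, was taken up much later by Moshkovitz and Shapira \cite{MS}. They found $K_{s,t}$-saturated subgraphs of $K_{n,n}$ with $\floor{(t-s)^2/4}$ fewer edges than the ordered minimum, and conjectured that no more can be saved.

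\begin{CONJ}[\cite{MS}] \label{conj:main}
For all integers $1\le s\le t$ and all sufficiently large $n$,
\[ sat(K_{n,n},K_{s,t})=(s+t-2)n-\floor{\frac{(s+t-2)^2}{4}}. \]
\end{CONJ}

The case $s=t$ is the ordered theorem, and the case $s=1$ is easy \cite{MS}. Gan, Kor\'andi and Sudakov \cite{GKS} proved the lower bound $(s+t-2)n-(s+t-2)^2$ and verified the conjecture for $K_{2,3}$. They also asked for the exact value when the two classes of the host have different sizes. Chakraborti, Chen and Hasabnis \cite{CCH} raised the lower bound to
\[ (s+t-2)n-(t-1)(t-2)-\floor{\frac{(s-1)^2}{4}} \]
for $s<t$ and large $n$. They confirmed the conjecture for $K_{2,4}$ and for $t=s+1$, and in the latter case they found the extremal graphs for large $n$. To our knowledge, all other cases have remained open.

In this paper we determine the saturation number exactly. The host need not be balanced or large.

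\begin{THM} \label{thm:main}
Let $1\le s\le t\le m\le n$. Then
\[ sat(K_{m,n},K_{s,t})=mn-\max_{h}\ h(m+n-s-t+2-h), \]
where the maximum is over the integers $h$ with $t-s\le h\le m-s+1$.
\end{THM}

If $m<t$, then at most one orientation of $K_{s,t}$ fits into $K_{m,n}$, so the problem is either trivial or ordered. For $m=n$, the quadratic in Theorem~\ref{thm:main} peaks at $n-(s+t-2)/2\le n-s+1$, and we get the following.

\begin{COR} \label{cor:balanced}
Conjecture~\ref{conj:main} is true. More precisely, for all $1\le s\le t\le n$,
\[ sat(K_{n,n},K_{s,t})=
\begin{cases}
(s+t-2)n-\floor{(s+t-2)^2/4} & \text{if } 2n\ge 3t-s-2,\\[2pt]
n^2-2(t-s)(n-t+1) & \text{otherwise.}
\end{cases} \]
\end{COR}

Like Blokhuis's proof \cite{Bl} of Alon's theorem, our argument attaches polynomials to the missing edges. Dimension arguments of this kind go back to Lov\'asz \cite{L}, and were applied to unordered problems by Balogh, Bollob\'as, Morris and Riordan \cite{BBMR}. In their usual form they also bound the weak saturation number, which here is only $(2s-2+o(1))n$ \cite{MS}, so they cannot give Conjecture~\ref{conj:main}. The new step is to form a separate space of one-variable polynomials for each orientation. We then use the larger of the two spaces to limit what the other orientation can contribute.

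The lower bound is proved in Section~\ref{sec:lower}. Section~\ref{sec:example} gives the matching construction and states the classification of the extremal graphs, which we prove in Section~\ref{sec:equality}.

\section{The lower bound} \label{sec:lower}

Let $G$ be a bipartite graph with classes $U$ and $U'$ of sizes $m$ and $n$, where $1\le s\le t\le m\le n$. Let $D$ be the set of missing edges $uv$, where always $u\in U$ and $v\in U'$. In this section we only assume that adding any missing edge creates a new copy of $K_{s,t}$. Put
\[ d=t-s,\qquad x=m-t+1,\qquad y=m-s+1,\qquad x'=n-t+1,\qquad y'=n-s+1, \]
and $M=m+n-s-t+2$. Then
\[ x'+y=x+y'=M \qquad\text{and}\qquad x+x'=M-d. \]
Let $\mu$ be the maximum of $h(M-h)$ over the integers $d\le h\le y$, and call an integer in this range \emph{optimal} if it attains the maximum. Our goal is to show that $|D|\le\mu$. The \emph{mirror} of a statement is obtained by exchanging the roles of $U$ and $U'$.

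For a subset $X$ of one class, $N(X)$ denotes the set of \emph{common} neighbors of $X$, which is the whole opposite class if $X$ is empty. We say that a $(t-1)$-set $Q\subs U'$ \emph{covers} the missing edge $uv$ if $u\in N(Q)$ and $v$ has at least $s-1$ neighbors in $N(Q)$. This means exactly that adding $uv$ creates a $K_{s,t}$ with $t$-vertex class $Q\cup\{v\}$. Likewise, a $(t-1)$-set $P\subs U$ covers $uv$ if $v\in N(P)$ and $u$ has at least $s-1$ neighbors in $N(P)$. By our assumption, we can fix families $\cQ$ and $\cP$ of $(t-1)$-subsets of $U'$ and $U$, respectively, such that every missing edge is covered by a member of one of them.

Identify $U$ and $U'$ with disjoint sets of real numbers. Let $A$ be the space of polynomials of degree at most $m-s$, viewed as functions on $U$, so that $\dim A=y$. For $X\subs U$, let $A(X)$ consist of the members of $A$ that vanish on $U-X$. Then
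\[ \dim A(X)=\max\{0,|X|-s+1\}. \]
If $|X|=s$, then $A(X)$ is spanned by $\prod_{w\in U-X}(z-w)$, whose support is exactly $X$. Define $A'$ and $A'(X)$ in the same way on $U'$, using polynomials of degree at most $n-s$. The two spaces that we compare are
\[ F=\sum_{Q\in\cQ}F_Q \quad\text{and}\quad F'=\sum_{P\in\cP}F'_P,
\qquad\text{where } F_Q=A(N(Q)) \text{ and } F'_P=A'(N(P)). \]
Let $h=\dim F$ and $h'=\dim F'$.

For $f\in\R^U$ and $g\in\R^{U'}$, let $fg\in\R^D$ be the function $uv\mapsto f(u)g(v)$. We write $\one_v\in\R^{U'}$ and $\one_{uv}\in\R^D$ for the indicator functions of a vertex and of a missing edge.

\begin{PROP} \label{prop:indicator}
Let $uv$ be a missing edge.
\begin{enumerate}
\item If $Q\in\cQ$ covers $uv$, then there is an $f\in F_Q\cap A(N(v)\cup\{u\})$ with $f(u)=1$. It satisfies $f\one_v=\one_{uv}$.
\item If $P\in\cP$ covers $uv$, then there are an $(s-1)$-set $Y\subs N(P)\cap N(u)$, an $f\in A(P\cup\{u\})$ and a $g\in F'_P$ with support $Y\cup\{v\}$, such that $f(u)=g(v)=1$. They satisfy $fg=f\one_v=\one_{uv}$.
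\end{enumerate}
\end{PROP}
\begin{proof}
In the first case, choose $f$ supported on $u$ and $s-1$ vertices of $N(Q)\cap N(v)$. In the second, $Y$ exists because $P$ covers $uv$. Choose $g$ supported on $Y\cup\{v\}$, and $f$ supported on $u$ and $s-1$ vertices of $P$. In each of the stated products, $uv$ is the only missing edge between the supports of the two factors.
\end{proof}

Let $T\subs\R^D$ be the span of the products $fg$ with $f\in F$ and $g\in\R^{U'}$. Let $T'$ be the span of those with $f\in\R^U$ and $g\in F'$. Writing $\bar f$ for the class of $f$ in $A/F$, we have a well-defined linear map
\[ \pi\colon (A/F)\otimes F'\longrightarrow \R^D/T,\qquad \bar f\otimes g\longmapsto fg+T. \]
Its mirror is denoted by $\pi'$. The next lemma is the heart of the proof.

\begin{LEMMA} \label{lem:main}
We have $\dim T\le x'h$ and $\dim T'\le xh'$, and the maps $\pi$ and $\pi'$ are surjective. Moreover,
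\begin{align}
|D|&\le x'h+\min\{x,\,y-h\}\,h', \label{eq:one}\\
|D|&\le xh'+\min\{x',\,y'-h'\}\,h. \label{eq:two}
\end{align}
\end{LEMMA}
\begin{proof}
Choose a basis $f_1,\dots,f_h$ of $F$ such that $f_i\in F_{Q_i}$ for some $Q_i\in\cQ$. The products $f_i\one_v$ span $T$. If $v\in Q_i$, then $v$ is adjacent to the whole support of $f_i$, so $f_i\one_v=0$. Hence $T$ is spanned by the $x'h$ functions
\begin{equation} \label{eq:span}
f_i\one_v\qquad (1\le i\le h,\ v\in U'-Q_i).
\end{equation}
In the same way, $\dim T'\le xh'$.

By Proposition~\ref{prop:indicator}, each $\one_{uv}$ either lies in $T$ or equals $fg$ for some $f\in A$ and $g\in F'$. So $\pi$ is surjective, and also $\R^D=T+T'$. These two facts bound $\dim(\R^D/T)$ by $(y-h)h'$ and by $xh'$, respectively, which gives \eqref{eq:one}. The mirror argument shows that $\pi'$ is surjective and gives \eqref{eq:two}.
\end{proof}

\begin{THM} \label{thm:lower}
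If adding any missing edge to $G$ creates a new copy of $K_{s,t}$, then $|D|\le\mu$.
\end{THM}
\begin{proof}
First suppose $h'\le h$. As $h\le y$, inequality \eqref{eq:one} gives
\begin{equation} \label{eq:caseone}
|D|\le h\bigl(x'+\min\{x,y-h\}\bigr)=h\bigl(M-\max\{d,h\}\bigr)\le\mu.
\end{equation}
The last step holds by definition if $h\ge d$. If $h<d$, it is strict, since then $h(M-d)<d(M-d)\le\mu$.

If $h<h'\le y$, then \eqref{eq:two} gives in the same way
\begin{equation} \label{eq:casetwo}
|D|\le h'\bigl(x+\min\{x',y'-h'\}\bigr)=h'\bigl(M-\max\{d,h'\}\bigr)\le\mu.
\end{equation}
Finally, if $h'>y$, then \eqref{eq:two} and $h\le y$ give
\begin{equation} \label{eq:casethree}
|D|\le xh'+(y'-h')y=yy'-dh'\le y(y'-d)=y(M-y)\le\mu.
\end{equation}
This covers all cases.
\end{proof}

For use in Section~\ref{sec:equality}, we record what happens when the bound is attained.

\begin{COR} \label{cor:equality}
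Suppose $s<t$ and $|D|=\mu$. Then, possibly after exchanging $U$ and $U'$ if $m=n$, the number $h$ is optimal, $\dim T=x'h$, the map $\pi$ is injective, and one of the following holds:
\begin{enumerate}
\item[(i)] $h=y$, or
\item[(ii)] $h=h'<y$, $\dim T'=xh'$, and $\pi'$ is injective.
\end{enumerate}
\end{COR}
\begin{proof}
As $d>0$, the chain \eqref{eq:casethree} is strict. Equality in \eqref{eq:casetwo} with $h<h'\le y$ forces $h'=y'$. Then $m=n$, and we exchange the classes. So we may assume $h'\le h$. Equality in \eqref{eq:caseone} shows that $h$ is optimal, and that both inequalities in
\[ |D|\le\dim T+(y-h)h'\le x'h+(y-h)h=\mu \]
are tight. Thus $\pi$ is injective, $\dim T=x'h$, and $h'=h$ unless $h=y$. If $h'=h$, then the chain $|D|\le\dim T'+(y'-h)h\le xh+(y'-h)h=\mu$ is tight as well.
\end{proof}

\section{Extremal graphs} \label{sec:example}

The upper bound comes from the construction of Moshkovitz and Shapira \cite{MS} with adjusted part sizes. Gan, Kor\'andi and Sudakov \cite{GKS} expected that a modification of the balanced construction would be tight for unbalanced hosts.

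\begin{example}
Let $h$ be optimal. If $h<y$, then comparing $h$ with $h+1$ gives $2h+1\ge M=x'+y\ge x'+h+1$, so $h\ge x'$. Since $x'\ge x$ and $y\ge x$, we have $h\ge x$ in all cases.

Take partitions $U=S\cup W\cup L$ and $U'=S'\cup W'\cup L'$ with $|S|=|S'|=s-1$ and $|W|=|W'|=h$. Join $S$ to all of $U'$, $S'$ to all of $U$, and $L$ to all of $L'$. Between $W$ and $W'$ place a $d$-regular bipartite graph, which is possible as $h\ge d$.

The vertices of $W\cup W'$ have degree $t-1$. Those of $L'$ have degree $m-h\le t-1$. If $L$ is non-empty, then $h<y$, so its vertices have degree $n-h\le t-1$. Each class therefore has at most $s-1$ vertices of degree at least $t$, and the graph is $K_{s,t}$-free. Every missing edge has an endpoint $w\in W\cup W'$ and is covered by $N(w)$, so the graph is saturated. It has $hx'+(y-h)h=\mu$ missing edges.
\end{example}

Together with Theorem~\ref{thm:lower}, this proves Theorem~\ref{thm:main}.

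There are many other extremal graphs. Assume $s<t$. We say that $G$ is of \emph{type I} if, possibly with the roles of $U$ and $U'$ exchanged, there is a partition $U=S\cup W\cup L$ such that $|S|=s-1$, the number $h=|W|$ is optimal, and
\begin{itemize}
\item every vertex of $S$ is adjacent to all of $U'$, and every vertex of $W$ has degree $t-1$;
\item for each $u\in L$, the graph between $W$ and $W'_u=U'-N(u)$ is $d$-regular, and any two vertices of $W$ with a common neighbor in $W'_u$ have the same neighbors in $N(u)$.
\end{itemize}
The examples of \cite{MS} and \cite{GKS} are of type I, with the same neighborhood for all vertices of $L$. The extremal graphs of \cite{CCH} are of type I with $L=\emptyset$.

We say that $G$ is of \emph{type II} if $d$ is optimal and there are $(t-1)$-sets $P\subs U$ and $Q\subs U'$ such that
\begin{itemize}
\item $P$ is completely joined to $Q$, and $U-P$ is completely joined to $U'-Q$;
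\item every vertex outside $P\cup Q$ has exactly $s-1$ neighbors in $P\cup Q$.
\end{itemize}
This type only occurs in small hosts, since $d$ is optimal only when $m+n\le 3t-s-1$.

\begin{THM} \label{thm:extremal}
Let $1\le s<t\le m\le n$. The $K_{s,t}$-saturated subgraphs of $K_{m,n}$ with the minimum number of edges are exactly the $K_{s,t}$-free graphs of types I and II.
\end{THM}

One direction is a direct check. In type I we have $|W'_u|=h$ for every $u\in L$, so there are $h(M-h)=\mu$ missing edges. A missing edge at $w\in W$ is covered by $N(w)$, and a missing edge $uv$ with $u\in L$ is covered by $S\cup(N(v)\cap W)$. In type II there are $d(x+x')=d(M-d)=\mu$ missing edges, and each is covered by $P$ or by $Q$. The converse is proved in the next section.

\section{The equality case} \label{sec:equality}

Let $s<t$, and let $G$ be $K_{s,t}$-saturated with $|D|=\mu$. We keep the notation of Section~\ref{sec:lower}, but now choose $\cQ$ and $\cP$ minimal, so that each member is the only one covering some missing edge. In particular, each member has at least $s$ common neighbors. We arrange that the conclusion of Corollary~\ref{cor:equality} holds. In case (ii) this conclusion is symmetric. As the lemmas below do not use $m\le n$, their mirrors also hold in that case.

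\begin{LEMMA} \label{lem:direct}
We have $F=\bigoplus_{Q\in\cQ}F_Q$, and for every $Y\subs U'$,
\begin{equation} \label{eq:direct}
F\cap A(N(Y))=\bigoplus_{Q\in\cQ,\ Q\supseteq Y}F_Q.
\end{equation}
If $Q\in\cQ$ and $v\in U'-Q$, then $v$ has at most $s-1$ neighbors in $N(Q)$. Finally, $0\ne A(P)\subs F$ for every $P\in\cP$.
\end{LEMMA}
\begin{proof}
Since $\dim T=x'h$, the functions \eqref{eq:span} are linearly independent. A function $f\in F$ lies in $A(N(v))$ exactly when $f\one_v=0$. Hence $F\cap A(N(v))$ is spanned by the $f_i$ with $v\in Q_i$. Intersecting over $v\in Y$, we see that $F\cap A(N(Y))$ is spanned by the $f_i$ with $Q_i\supseteq Y$. For $Y=Q$, this says that $F_Q$ is spanned by the $f_i$ with $Q_i=Q$. The first two statements follow.

If $v\notin Q$, then $A(N(Q)\cap N(v))=F_Q\cap A(N(v))=0$ by \eqref{eq:direct}, so $|N(Q)\cap N(v)|\le s-1$.

Now let $P\in\cP$. We have $A(P)\ne0$ because $|P|\ge s$. Take $f\in A(P)$ and a non-zero $g\in F'_P$. No edge is missing between $P$ and $N(P)$, so $fg=0$. As $\pi$ is injective, $\bar f\otimes g=0$, and so $f\in F$.
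\end{proof}

\begin{LEMMA} \label{lem:alternative}
Let $Q\in\cQ$ and $v\in U'-Q$. Then one of the following holds.
\begin{enumerate}
\item[(a)] Some $P\in\cP$ satisfies $v\in N(P)$ and $|N(P)\cap Q|\ge s-1$. In particular, $P$ covers every missing edge between $N(Q)$ and $v$.
\item[(b)] The vertex $v$ has exactly $s-1$ neighbors in $N(Q)$, and every missing edge between $N(Q)$ and $v$ is covered by $Q$ and by no other member of $\cQ\cup\cP$.
\end{enumerate}
\end{LEMMA}
\begin{proof}
Suppose (a) fails. Assign to each $u\in U-N(v)$ an arbitrary member of $\cQ\cup\cP$ that covers $uv$. Let $I$ and $J$ be the sets of vertices that receive a member of $\cQ$ and of $\cP$, respectively. Proposition~\ref{prop:indicator} gives a function $f_u\in A(N(v)\cup\{u\})$ for each $u\in I\cup J$. For $u\in J$ it also gives a set $Y_u$ and a function $g_u$, and we have $f_u\in A(N(Y_u))$. Since (a) fails, no $Y_u$ is contained in $Q$.

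For $c\in\R^J$, the three conditions
\[ \sum_{u\in J}c_u\one_{uv}\in T,\qquad \sum_{u\in J}c_u\,\bar f_u\otimes g_u=0,\qquad \sum_{u\in J}c_uf_u\in F \]
are equivalent. Indeed, the first implies the second because $\pi$ is injective. The second implies the third by evaluating the factors $g_u$ at $v$. The third implies the first by multiplying by $\one_v$. Let $C$ be the space of vectors satisfying these conditions.

Evaluating the second condition at any $w\in U'$ shows that $C$ is closed under coordinatewise multiplication by the function $u\mapsto g_u(w)$. So it is closed under multiplication by any polynomial in these functions. The set $Y_u$ is determined by $g_u$. Hence, by interpolation, the indicator of each class $J_Y=\{u\in J: Y_u=Y\}$ is such a polynomial.

Now take $f\in F_Q$. The vector $(f(u))_{u\in J}$ lies in $C$, because
\[ \sum_{u\in J}f(u)\one_{uv}=f\one_v-\sum_{u\in I}f(u)f_u\one_v\in T. \]
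By the previous paragraph, $f^Y=\sum_{u\in J_Y}f(u)f_u$ lies in $F\cap A(N(Y))$ for each non-empty class $J_Y$. The function
\[ f_0=f-\sum_{u\in I}f(u)f_u-\sum_Yf^Y \]
vanishes outside $N(v)$, so it lies in $F\cap A(N(v))$. By \eqref{eq:direct}, the $F_Q$-components of $f_0$ and of all the $f^Y$ are zero. Projecting onto $F_Q$, we find that $f$ is a combination of those $f_u$ for which $u$ received $Q$.

As $f\in F_Q$ was arbitrary, at least $\dim F_Q=|N(Q)|-s+1\ge1$ vertices received $Q$. They all lie in $N(Q)-N(v)$, and since $Q$ covers an edge at $v$, the vertex $v$ has at least $s-1$ neighbors in $N(Q)$. So it has exactly $s-1$, and every vertex of $N(Q)-N(v)$ received $Q$. The assignment was arbitrary, so (b) holds.
\end{proof}

We call the sets $N(Q)$ with $Q\in\cQ$ the \emph{blocks} of $U$. A vertex is \emph{private} if it lies in $N(Q)$ for exactly one $Q\in\cQ$, and \emph{shared} if it does so for at least two. Let $Z_Q$ be the set of shared vertices in $N(Q)$. The same terms are used in $U'$, where the blocks are the sets $N(P)$ with $P\in\cP$.

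\begin{LEMMA} \label{lem:sunflower}
\leavevmode
\begin{enumerate}
\item If $Q\in\cQ$ is the only member of $\cQ\cup\cP$ covering $uv$, then $u$ is private.
\item We have $|Z_Q|\le s-1$ for all $Q\in\cQ$. In particular, every block has a private vertex.
\item Suppose $A(X)=\bigoplus_{Q\in\cQ_0}F_Q$ for some $X\subs U$ and some non-empty $\cQ_0\subs\cQ$. Then $X=\bigcup_{Q\in\cQ_0}N(Q)$. If $|\cQ_0|\ge2$, then the sets $Z_Q$ with $Q\in\cQ_0$ are all equal and have size $s-1$.
\end{enumerate}
\end{LEMMA}
\begin{proof}
For the first part, suppose $u\in N(Q_1)$ with $Q_1\ne Q$. Then $v\notin Q_1$, and by Lemma~\ref{lem:alternative} the edge $uv$ is covered by a member of $\cP$ or by $Q_1$, a contradiction.

For the second part, minimality gives an edge $uv$ covered only by $Q$. Then (a) fails for $Q$ and $v$, so (b) holds. By the first part, $Z_Q$ lies in the $(s-1)$-set $N(Q)\cap N(v)$.

In the third part $|X|\ge s$, so the supports of the functions in $A(X)$ have union $X$. This gives the formula for $X$. Put $Z=\bigcup_{Q\in\cQ_0}Z_Q$. Counting dimensions and counting vertices, we get
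\[ |X|-s+1=\sum_{Q\in\cQ_0}(|N(Q)|-s+1)\qquad\text{and}\qquad |X|-|Z|=\sum_{Q\in\cQ_0}(|N(Q)|-|Z_Q|). \]
Subtracting gives $s-1-|Z|=\sum_{Q\in\cQ_0}(s-1-|Z_Q|)$. Each term on the right is non-negative and at least as large as the left side. If there are two or more terms, both sides must vanish, so $Z_Q=Z$ has size $s-1$ for all $Q\in\cQ_0$.
\end{proof}

\begin{LEMMA} \label{lem:typeone}
If $|\cQ|\ge2$ and all the sets $Z_Q$ equal the same $(s-1)$-set $S$, then $G$ is of type I.
\end{LEMMA}
\begin{proof}
Let $W$ be the set of private vertices of $U$, and let $L=U-S-W$. Then $|W|=\sum_Q\dim F_Q=h$ and $|L|=y-h$.

Suppose that $zv$ is a missing edge with $z\in S$. Then $v$ lies in no member of $\cQ$, so $F\cap A(N(v))=0$ by \eqref{eq:direct}. Apply Lemma~\ref{lem:alternative} to $v$ and any $Q\in\cQ$. Alternative (b) would make $z$ private, so (a) holds and $P\subs N(v)$ for some $P\in\cP$. But then $0\ne A(P)\subs F\cap A(N(v))$, a contradiction. Thus $S$ is completely joined to $U'$.

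A vertex of $W$ has degree at least $t-1$, so it lies in at most $x'$ missing edges. If $u\in L$, then we are in case (ii), and the missing edges at $u$ can only be covered by members of $\cP$. Each $P$ covers at most $|N(P)|-s+1=\dim F'_P$ of them, and these numbers add up to $h'=h$ by the mirror of Lemma~\ref{lem:direct}. Since $|D|=hx'+(y-h)h$, all these bounds are attained. So every vertex of $W$ has degree $t-1$, and $W'_u=U'-N(u)$ has size $h$ for every $u\in L$.

Fix $u\in L$, and for each $v\in W'_u$ choose $P_v\in\cP$ covering $uv$. As $A(P_v)\subs F$, we have $P_v\subs S\cup W$, so $|P_v\cap W|\ge d$. A vertex $w\in P_v\cap W$ is adjacent to $v$ and to all of $N(P_v)\cap N(u)$, a set of size at least $s-1$. It therefore has at most $d$ neighbors in $W'_u$. Hence the number of pairs $(w,v)\in W\times W'_u$ with $w\in P_v$ is both at least and at most $dh$. It follows that these pairs are exactly the edges between $W$ and $W'_u$, and that they form a $d$-regular graph. For each such edge $wv$, the set $N(w)\cap N(u)$ has size $s-1$, so it equals $N(P_v)\cap N(u)$, which depends only on $v$.
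\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
We treat the two cases of Corollary~\ref{cor:equality} in turn.

\medskip
\textbf{Case (i):} $h=y$.

\smallskip
\noindent
Here $A(U)=\bigoplus_{Q\in\cQ}F_Q$. If $\cQ=\{Q\}$, then $N(Q)=U$. Since $|Q|\ge s$ and $m\ge t$, this gives a $K_{s,t}$ in $G$, which is impossible. So $|\cQ|\ge2$, and $G$ is of type I by Lemmas~\ref{lem:sunflower} and~\ref{lem:typeone}.

\medskip
\textbf{Case (ii):} $h=h'<y$.

\smallskip
\noindent
Both families are non-empty, since $h\ge d\ge1$. Let $P\in\cP$. By the mirror of Lemma~\ref{lem:direct}, no vertex outside $P$ is adjacent to all of $N(P)$, so $N(N(P))=P$. Now $A(P)\subs F$ and \eqref{eq:direct} give
\[ A(P)=\bigoplus_{Q\in\cQ,\ Q\supseteq N(P)}F_Q. \]
Call $P\in\cP$ and $Q\in\cQ$ \emph{incident} if $N(P)\subs Q$. As $N(N(P))=P$ and likewise $N(N(Q))=Q$, this is equivalent to $N(Q)\subs P$. By Lemma~\ref{lem:sunflower}, each $P$ is the union of the blocks $N(Q)$ with $Q$ incident to $P$, and the mirror statement holds for each $Q$.

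\begin{CLAIM} \label{claim:pair}
For all $P\in\cP$ and $Q\in\cQ$, we have $|N(Q)\cap P|\ge s-1$ or $|N(P)\cap Q|\ge s-1$.
\end{CLAIM}
\begin{proof}
Suppose both inequalities fail, and let $u$ be a private vertex of $N(Q)$. Then $u\notin P$, because otherwise $P$, being a union of blocks, would contain $N(Q)$. Apply the mirror of Lemma~\ref{lem:alternative} to $P$ and $u$. As $N(Q)$ is the only block containing $u$, alternative (a) fails. So there is a missing edge $uv$ with $v\in N(P)$ that is covered only by $P$, and $v$ is private by the mirror of Lemma~\ref{lem:sunflower}. Also $v\notin Q$, since $uv$ is missing. Now apply Lemma~\ref{lem:alternative} to $Q$ and $v$. As $N(P)$ is the only block containing $v$, alternative (a) fails again. Hence $Q$ covers $uv$, a contradiction.
\end{proof}

For $Q\in\cQ$, set $r(Q)=Z_Q$ if $|Z_Q|=s-1$, and $r(Q)=N(Q)$ otherwise. By Lemma~\ref{lem:sunflower}, all $Q$ incident to a given $P$ have the same value $r(Q)$, which we call $r(P)$. Define $r'$ on $\cP$, and then on $\cQ$, by the mirror rule. Thus incident sets agree in both $r$ and $r'$.

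We next check that $|N(Q)\cap P|\ge s-1$ implies $r(Q)=r(P)$. If $P$ contains a private vertex of $N(Q)$, then $P$ and $Q$ are incident and we are done. Otherwise $Z_Q$ has size $s-1$ and lies in $P$. For any $Q_1$ incident to $P$, the shared vertices of $P$ form the set $Z_{Q_1}$, which has size at most $s-1$. So $Z_Q=Z_{Q_1}$, and $r(Q)=r(Q_1)=r(P)$. In the same way, $|N(P)\cap Q|\ge s-1$ implies $r'(Q)=r'(P)$.

Given $Q_1,Q_2\in\cQ$, apply Claim~\ref{claim:pair} to $Q_1$ and a set $P$ incident to $Q_2$. We find that $Q_1$ and $Q_2$ agree in $r$ or in $r'$. Hence one of these two functions is constant on $\cQ$. Indeed, if $r(Q_1)\ne r(Q_2)$, then $r'(Q_1)=r'(Q_2)$, and every other member differs in $r$ from one of the two, so it has the same value of $r'$.

Suppose that $\cQ$ and $\cP$ both have at least two members. If $r$ is constant on $\cQ$, then its value lies in every block, so it contains no private vertex and is not itself a block. Thus Lemma~\ref{lem:typeone} applies. If $r'$ is constant on $\cQ$, then it is constant on $\cP$, and the mirror of that lemma applies. Either way, $G$ is of type I.

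Finally, suppose that one of the families has a single member. Every member of the other family is a union of blocks, so $\cP=\{P\}$ and $\cQ=\{Q\}$ with $N(P)=Q$ and $N(Q)=P$. Then $h=\dim A(P)=d$, so $d$ is optimal. Every missing edge has an endpoint in $P\cup Q$, so $U-P$ is completely joined to $U'-Q$. A vertex $v\in U'-Q$ has at most $s-1$ neighbors in $P$ by Lemma~\ref{lem:direct}. It therefore lies in a missing edge, which only $Q$ can cover, and so it has exactly $s-1$ neighbors in $P$. The same argument applies to the vertices of $U-P$, and $G$ is of type II.
\end{proof}

\section{Concluding remarks} \label{sec:conclusion}

The choice $h=m-s+1$ in Theorem~\ref{thm:main} gives the ordered saturation number of $K_{(s,t)}$, and this choice is optimal exactly when $n-m\ge t-s-1$. So the unordered number is smaller than both ordered numbers only when the host is nearly balanced.

Theorem~\ref{thm:lower} does not require $G$ to be $K_{s,t}$-free, which suggests a broader question. Suppose that each missing edge creates a new complete bipartite graph on $k+2$ vertices, whose class sizes may depend on the edge. We do not know whether there are always at most $(m+n-k)^2/4$ missing edges.

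Gan, Kor\'andi and Sudakov \cite{GKS} also asked about the unordered problem for partite hypergraphs, which we leave open. There the ordered and unordered numbers can differ in the leading term, as the classical solution of the three-dimensional rook domination problem shows (see \cite{KS}). For even $n$, split $\{1,\dots,n\}$ into two halves, and take the triples (row, column, entry) of a Latin square on each half. No two of these $n^2/2$ triples agree in two coordinates, while every other triple agrees with one of them in two coordinates. They therefore form a 3-partite 3-graph that is saturated for the unordered $K_{1,1,2}$, whereas the ordered saturation number is $n^2$.

\end{document}
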